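# Short proofs of Shelah's two theorems on limit models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah proved that dense linear orders have a $(\lambda,\kappa)$-limit model when $\lambda=\lambda^{<\lambda}>\kappa$, and that theories with the independence property have none when $\lambda=\lambda^\kappa=2^\mu$. We give short proofs of both theorems at full strength. The first identifies the limit model as an explicit lexicographic order. The second uses only ultrapowers and independent families of sets.

## 1. Introduction

Throughout, $T$ is a complete first-order theory, $\lambda\ge|T|$, and $\kappa<\lambda$ is an infinite regular cardinal. We recall the definitions of [7, Definition 0.8].

A *history* is an elementary chain $(M_i)_{i\le j}$, with $j<\lambda^+$, of models of size $\lambda$. A *strategy* answers each history with an elementary extension of $M_j$ of size $\lambda$. A continuous chain *obeys* the strategy if, for each successor $j$, the model $M_{j+1}$ elementarily extends the answer to $(M_i)_{i\le j}$. A model $M$ is:

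- a *medium $(\lambda,\kappa)$-limit* if, for some strategy, every obedient chain whose length is less than $\lambda^+$ and has cofinality $\kappa$ has union isomorphic to $M$;
- an *invariantly medium $(\lambda,\kappa)$-limit* if this holds for a strategy that sees only the isomorphism type of the history and prescribes only the isomorphism type of the history followed by the answer;
- a *weak $(\lambda,\kappa)$-limit* if, for some strategy, every obedient chain of length $\lambda^+$ has $M_\delta\cong M$ for all $\delta$ of cofinality $\kappa$ in some club.

Every medium limit is a weak limit. The two main results of [7] are the following.

**Existence** [7, Theorem 1.1]. *If $\lambda=\lambda^{<\lambda}$, the theory of dense linear orders without endpoints has an invariantly medium $(\lambda,\kappa)$-limit.*

**Non-existence** [7, Theorem 2.9]. *If $T$ has the independence property and $\lambda=\lambda^\kappa=2^\mu$, then $T$ has no medium $(\lambda,\kappa)$-limit.*

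The second theorem has three further, sharper parts. All are included in Theorem B below.

### Previous work

I know of no proofs at this strength other than the original ones. The existence proof imposes thirteen conditions on a chain. It compares two such chains using two-coloured saturated orders, "nice" subsets, rank functions, and a partial order of partial isomorphisms. The non-existence proof [7, 2.10–2.18] codes families of sets. It uses maximal consistent theories in an expanded language, and a special filter, to control tuples that imitate the coding parameters.

Shelah extended non-existence to inaccessible $\lambda$ in [8] by a more elaborate coding; that extension is not treated here. Structure theorems for general dependent theories appear in [9, 10]; see also [4]. They rest on long decompositions of types and assume that $\lambda$ is measurable or above $\beth_\omega$.

### What is new

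**Existence.** One condition on the chain suffices, and the union is an explicit order $\Lambda$ (Theorem A). The main step is to add one point to a saturated suborder in each filled cut of type $(\lambda,\lambda)$. The suborder stays saturated, and its filled cuts are now determined by its order alone. So *any* isomorphism with Hausdorff's order can be used, and no colours, ranks or comparison of two chains are needed.

**Non-existence.** The strategy is essentially to take ultrapowers, with a different ultrafilter each time (Theorem B). By Łoś's theorem an imitation of a coding parameter behaves exactly like the original, so there is nothing to control. The proof excludes weak limits as well.

Three ideas are retained from [7]: filling the ends of previously filled cuts, recursing into convex pieces, and counting $\kappa$-sequences of parameters. The use of ultrafilter averages to obtain many types in an independent theory goes back to Poizat [5] and Shelah; compare [10, §1A].

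## 2. The limit linear order

In this section $\lambda=\lambda^{<\lambda}>\kappa$, so $\lambda$ is regular. Histories may consist of arbitrary linear orders of size $\lambda$ under inclusion. Between dense orders without endpoints, inclusions are elementary.

### 2.1. Notation and statement

Write $M^{<a}=\{x\in M:x<a\}$, define $M^{>a}$ dually, and put
$$(X,Y)_N=\{z\in N: X<z<Y\}.$$
A *cut* of an order is a partition $(A,B)$ with $A<B$; either side may be empty. A point $z$ of a larger order *fills* it if $A<z<B$. The cut is *small* if the cofinality $\operatorname{cf}A$ or the coinitiality $\operatorname{ci}B$ is less than $\lambda$, the values $0$ and $1$ included. Otherwise it is *large*.

The following is immediate.

> $(*)$ Let $M\subseteq N$, let $(A,B)$ be a cut of $N$, and let $D=(A\cap M,B\cap M)_N$. Then $A\cap D$ is a final segment of $A$, and if it is empty then $A\cap M$ is cofinal in $A$. The dual statement holds for $B$.

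We use Hausdorff's classical theorem [2] (see also [6]): up to isomorphism there is exactly one order $Q$ of size $\lambda$ in which every cut $(A,B)$ has $\operatorname{cf}A=\lambda$ or $\operatorname{ci}B=\lambda$. This is the saturated dense order.

Let $\Gamma$ be the set of small cuts of $Q$, and order $Q\cup\Gamma$ in the natural way. Define
$$\Lambda=\{s^\frown q:\ s\in\Gamma^{<\kappa},\ q\in Q\},$$
ordered by first difference. No member of $\Lambda$ properly extends another, so this is a linear order.

**Definition.** A *left set* of a history $(M_i)_{i\le j}$ is a union of fewer than $\lambda$ sets of the form $\{a\}$ or $M_i^{<a}$, where $a\in M_j$ and $i\le j$. *Right sets* are defined in the same way using $M_i^{>a}$. An order $N\supseteq M_j$ is *rich* over the history if
$$(X,Y)_N\cong Q$$
whenever $X<Y$ are subsets of $M_j$ and either $X$ is a left set or $Y$ is a right set.

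Taking $X=Y=\emptyset$ shows that a rich order is itself isomorphic to $Q$.

**Theorem A.**

1. *Every history has a rich extension.*
2. *Let $(M_j)_{j<\delta}$ be a chain of linear orders of size $\lambda$, where $\delta<\lambda^+$ and $\operatorname{cf}\delta=\kappa$. If $M_{j+1}$ is rich over $(M_i)_{i\le j}$ for unboundedly many $j$, then $L=\bigcup_{j<\delta}M_j$ is isomorphic to $\Lambda$.*

### 2.2. Proof of Theorem A(1)

Let $M=M_j$. There are at most $\lambda^{<\lambda}=\lambda$ left and right sets. Form $N$ by inserting one copy of $Q$ into each cut of $M$ that lies immediately above a left set or immediately below a right set. These cuts include all the small ones.

Let $C=(X,Y)_N$ be as in the definition of richness. It contains an inserted copy of $Q$, so it is nonempty. Given a cut $(A,B)$ of $C$, extend it to a cut $(A',B')$ of $N$ by adding the points below $C$ to $A$ and those above $C$ to $B$. Apply $(*)$ to $(A',B')$. Since $X\subseteq A'$ and $Y\subseteq B'$, we have $D\subseteq C$.

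If $D\ne\emptyset$, then $D\cong Q$, so $\operatorname{cf}(A\cap D)=\lambda$ or $\operatorname{ci}(B\cap D)=\lambda$. If $D=\emptyset$, then $(A'\cap M,B'\cap M)$ is large, and hence so is $(A',B')$. As $C\neq\emptyset$, both cases give $\operatorname{cf}A=\lambda$ or $\operatorname{ci}B=\lambda$. Thus $C\cong Q$. ∎

### 2.3. Proof of Theorem A(2)

Call a subset of $L$ a left set if it is one at some stage, and hence at all later stages. Since $\operatorname{cf}\delta=\kappa$, a union of fewer than $\kappa$ left sets is a left set. The same applies to right sets.

A *cell* is a set $(X,Y)_L$ where $X$ is a left set, $Y$ is a right set, and $X<Y$. Cells are convex, and they are nonempty by richness. The order $L$ is a cell. The intersection of a decreasing sequence of fewer than $\kappa$ cells $(X_\alpha,Y_\alpha)_L$ is the cell $(\bigcup X_\alpha,\bigcup Y_\alpha)_L$; here $X_\alpha<Y_\beta$ because any two of the cells meet.

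**Splitting Lemma.** *For every cell $C$ and every $i<\delta$ there is $S\cong Q$ with $C\cap M_i\subseteq S\subseteq C$ such that:*

- *no point of $C$ fills a large cut of $S$;*
- *for each small cut of $S$, the points of $C$ filling it form a cell.*

*Proof.* Write $C=(X,Y)_L$. By richness, choose $k>i$ such that $X,Y\subseteq M_k$ and $R=C\cap M_k\cong Q$. Partition $C\setminus R$ into *blocks* according to the cut of $R$ that a point fills. Every block is a cell, since the block of $a$ is
$$(X\cup M_k^{<a},\ Y\cup M_k^{>a})_L .$$
Every small cut $(A,B)$ of $R$ is filled by a block. Indeed, suppose that $A_0$ is cofinal in $A$ and $|A_0|<\lambda$. Then $X\cup A_0$ is a left set, so richness at a later stage gives a point between $X\cup A_0$ and $B\cup Y$. The other case is dual.

Obtain $S$ from $R$ by **adding one point from each block that fills a large cut of $R$**. Let $(A,B)$ be a cut of $S$, and apply $(*)$ to $R\subseteq S$. There are two cases.

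*Case 1: $D=\{d\}$.* By symmetry assume $d\in A$. Then $d=\max A$, so the cut is small, and $\operatorname{ci}B=\operatorname{ci}(B\cap R)=\lambda$. If the block of $d$ is $(X',Y')_L$, the points of $C$ filling $(A,B)$ form the cell $(X'\cup\{d\},Y')_L$.

*Case 2: $D=\emptyset$.* Then $(A,B)$ has the same cofinality, coinitiality and filling points as the cut $(A\cap R,B\cap R)$ of $R\cong Q$. If that cut is small, it is filled by a block, which is a cell. If it is large, it is not filled in $C$, since no point was added to it.

In both cases $\operatorname{cf}A=\lambda$ or $\operatorname{ci}B=\lambda$. Hence $S\cong Q$. ∎

Fix a sequence $(i_\varepsilon)_{\varepsilon<\kappa}$ cofinal in $\delta$. We define cells $C_s$ for $s\in\Gamma^{<\kappa}$, starting with $C_\emptyset=L$ and taking intersections at limit lengths. Given $C_s$ with $s$ of length $\varepsilon$, apply the lemma to $C_s$ and $i_\varepsilon$ to get $S_s$. Choose any isomorphism $e_s:Q\to S_s$. For $\gamma\in\Gamma$, let $C_{s^\frown\gamma}$ be the cell of points of $C_s$ that fill the cut $e_s(\gamma)$.

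Thus $C_s$ is the ordered sum, along $Q\cup\Gamma$, of the points $e_s(q)$ and the cells $C_{s^\frown\gamma}$. Therefore
$$\Lambda\to L,\qquad s^\frown q\mapsto e_s(q)$$
is strictly increasing.

Suppose $x\in L$ is not in its range. By recursion we find $t\in\Gamma^\kappa$ with $x\in C_{t\restriction\varepsilon}$ for all $\varepsilon<\kappa$. Choose $\varepsilon$ with $x\in M_{i_\varepsilon}$. Then $x\in S_{t\restriction\varepsilon}$, so $x$ is in the range after all. Hence $L\cong\Lambda$. ∎

### 2.4. The existence theorem

Shelah proves his theorem using condition $(d)'$ of [7, Claim 0.11] as the definition of an invariantly medium limit; see [7, Remark 1.2(1)]. It asks for a class of continuous chains $(M_i)_{i\le\alpha}$, $\alpha\le\kappa$, such that:

- the class is closed under isomorphisms, and a chain with $\alpha$ limit belongs to it exactly when its shorter initial chains do;
- a member with $\alpha<\kappa$ can be prolonged by a term containing any prescribed extension $M'$ of $M_\alpha$ of size $\lambda$;
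- every member with $\alpha=\kappa$ ends in a copy of the limit model.

Take the chains in which every successor term is rich over its predecessors. The first condition is clear. For the second, apply Theorem A(1) to the history followed by $M'$; the result is also rich over the original history. The third is Theorem A(2). So **$\Lambda$ is an invariantly medium $(\lambda,\kappa)$-limit.** ∎

**The other formulation.** In the definition recalled in §1, the term $M_{j+1}$ only has to *contain* an answer, and the answer is not recorded in the history. The two formulations are stated to be equivalent in [7, Claim 0.11]. To avoid relying on that claim, we check this one directly too.

Use the following strategy. If the history ends in $M_j\subseteq M_{j+1}$, and some order between these two is rich over $(M_i)_{i\le j}$, insert one such order into the history. In all cases, answer with a rich extension of the resulting history. Making these choices once for each isomorphism type of history gives an invariant strategy.

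Let $(M_j)_{j<\delta}$ obey it, with $\delta<\lambda^+$ of cofinality $\kappa$. For each odd $j$, obedience at $j$ and $j+1$ gives an order $N_j\subseteq M_{j+1}$, rich over $(M_i)_{i\le j}$, such that $M_{j+2}$ contains a rich extension of $(M_0,\dots,M_j,N_j,M_{j+1})$.

For $k\ge j+2$ and $a\in M_k$, the set $N_j^{<a}$ is cofinal in $M_{j+1}^{<b}$ for some $b\in M_k$. Indeed, if $b=a$ fails, then $N_j^{<a}=N_j^{<a'}$ for some $a'\in M_{j+1}$. Richness then gives $b\in M_{j+2}$ filling the cut of $M_{j+1}$ immediately above this set.

Now insert all the $N_j$, for odd $j$, into the chain. At a stage $M_k$ with $k$ odd, every new left set is cofinal in an old one, and dually for right sets. So $N_k$ is still rich over all its predecessors. By Theorem A(2), the union is isomorphic to $\Lambda$. ∎

## 3. Independent theories

In this section $T$ has the independence property and $|T|\le\lambda=\lambda^\kappa=2^\mu$. In particular $\lambda^\mu=\lambda$. Let $K_\gamma$ be the set of models of $T$ with universe $\lambda\times(1+\gamma)$, and let $K=\bigcup_{\gamma<\lambda^+}K_\gamma$.

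The next theorem contains all four parts of [7, Theorem 2.9], where our $\kappa,\mu$ are called $\theta,\kappa$.

**Theorem B.** *There is $F:K\to K$, with $M\prec F(M)\in K_{\gamma+1}$ for $M\in K_\gamma$, such that the following hold for every continuous elementary chain $(M_\alpha)_{\alpha<\lambda^+}$ in $K$ with $M_{2\alpha+2}=F(M_{2\alpha+1})$ for all $\alpha$.*

1. *There are sequences $\bar c_\alpha\in (M_{2\alpha+2})^\mu$ with this property: if $(\alpha_\varepsilon)_{\varepsilon<\kappa}$ and $(\beta_\varepsilon)_{\varepsilon<\kappa}$ are increasing with suprema $\delta\ne\delta'$, then no isomorphism $M_\delta\to M_{\delta'}$ sends $\bar c_{\alpha_\varepsilon}$ to $\bar c_{\beta_\varepsilon}$ for all $\varepsilon$.*
2. *Each isomorphism type occurs as $M_\delta$ for at most $\lambda$ ordinals $\delta$ of cofinality $\kappa$.*

*Consequently $T$ has no weak, and hence no medium, $(\lambda,\kappa)$-limit.*

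We use the standard theorem on independent families [3, 1]:

> If $\sigma$ is infinite and $\nu^{<\sigma}=\nu\ge\aleph_0$, there are $2^\nu$ subsets of $\nu$ such that every pattern of membership in fewer than $\sigma$ of them is realized by a point.

For completeness, here is the proof. Replace $\nu$ by the set of the $\nu$ pairs $(u,P)$ with $u\subseteq\nu$, $P\subseteq\mathcal P(u)$ and $|u|,|P|<\sigma$. To $Z\subseteq\nu$ assign $\{(u,P):Z\cap u\in P\}$. Fewer than $\sigma$ sets $Z$ have distinct traces on some $u$, and $P$ can select any subfamily of these traces.

**Lemma.** *There are ultrafilters $U_\gamma$ $(\gamma<\lambda^+)$ on $\mu$ such that, for any disjoint $I,J\subseteq\lambda^+$ of size at most $\kappa$, some $X\subseteq\mu$ belongs to $U_\gamma$ for all $\gamma\in I$ and for no $\gamma\in J$.*

*Proof.* Take independent families $(X_\xi)_{\xi<\lambda}$ on $\mu$, with $\sigma=\aleph_0$, and $(Y_\gamma)_{\gamma<\lambda^+}$ on $\lambda$, with $\sigma=\kappa^+$. Choose $U_\gamma$ so that $X_\xi\in U_\gamma$ if and only if $\xi\in Y_\gamma$. Given $I$ and $J$, use $X_\xi$ for any $\xi\in\bigcap_{\gamma\in I}Y_\gamma\setminus\bigcup_{\gamma\in J}Y_\gamma$. ∎

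*Proof of Theorem B.* Let $\varphi(x,y)$ have the independence property, where $y$ is a finite tuple. By compactness, every model of size $\lambda=2^\mu$ has an elementary extension of size $\lambda$ containing a *shattered family*: tuples $a_i$ $(i<\mu)$ and elements $b_X$ $(X\subseteq\mu)$ with
$$\varphi(b_X,a_i)\iff i\in X.$$
For $M\in K_\gamma$, let $F(M)$ be an elementary extension of size $\lambda$ of the ultrapower $M^\mu/U_\gamma$ that contains a shattered family. We identify $M$ with its diagonal image, and add and rename elements so that $F(M)\in K_{\gamma+1}$.

Consider a chain as in the statement. Let $V_\alpha$ be the ultrafilter used to form $F(M_{2\alpha+1})$. Distinct $\alpha$ use distinct indices $\gamma$, since the universes grow. Fix a shattered family in $M_2$. For $\alpha\ge1$, let $c_\alpha$ be the class of $(a_i)_{i<\mu}$ in the ultrapower $(M_{2\alpha+1})^\mu/V_\alpha$, and put $c_0=a_0$. By Łoś's theorem,
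$$\varphi(b,c_\alpha)\iff\{i<\mu:\varphi(b,a_i)\}\in V_\alpha\qquad(\alpha\ge 1,\ b\in M_{2\alpha+1}).\tag{†}$$
Let $\bar c_\alpha$ list $c_\alpha$ followed by all the $a_i$.

(1) Suppose $f$ is such an isomorphism. It fixes every $a_i$. Since $\delta\neq\delta'$, we may discard an initial segment of the indices $\varepsilon$ and assume that the two sequences have disjoint ranges and omit $0$. By the lemma, some $X$ lies in every $V_{\alpha_\varepsilon}$ and in no $V_{\beta_\varepsilon}$.

The element $b=f(b_X)$ satisfies $\{i:\varphi(b,a_i)\}=X$, and it lies in $M_{2\beta_\varepsilon+1}$ for some $\varepsilon$. By (†), $\varphi(b_X,c_{\alpha_\varepsilon})$ holds and $\varphi(b,c_{\beta_\varepsilon})$ fails. But $f$ sends the first pair to the second, a contradiction.

(2) Suppose $M_\delta\cong M$ for $\lambda^+$ ordinals $\delta$ of cofinality $\kappa$. For each of them choose an increasing cofinal sequence $(\alpha_\varepsilon)_{\varepsilon<\kappa}$, and carry $(\bar c_{\alpha_\varepsilon})_{\varepsilon<\kappa}$ into $M$ by an isomorphism. There are only $(\lambda^\mu)^\kappa=\lambda$ possible images. So two coincide, contradicting (1).

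Finally, let $G$ be any strategy. Build a chain as above whose even-indexed subchain obeys $G$, by placing the answers of $G$ inside the odd-indexed terms. (Elements are renamed along the way to meet the convention on universes.) The subchain is continuous and has the same limit terms. By (2), no isomorphism type occurs at stationarily many $\delta$ of cofinality $\kappa$. So $G$ does not witness a weak limit. ∎

## References

1. R. Engelking and M. Karłowicz, *Some theorems of set theory and their topological consequences*, Fund. Math. 57 (1965), 275–285.
2. F. Hausdorff, *Grundzüge der Mengenlehre*, Veit, Leipzig, 1914.
3. F. Hausdorff, *Über zwei Sätze von G. Fichtenholz und L. Kantorovitch*, Studia Math. 6 (1936), 18–19.
4. I. Kaplan, N. Lavi and S. Shelah, *The generic pair conjecture for dependent finite diagrams*, arXiv:1410.2516.
5. B. Poizat, *Théories instables*, J. Symbolic Logic 46 (1981), 513–522.
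6. J. G. Rosenstein, *Linear Orderings*, Academic Press, 1982.
7. S. Shelah, *Dependent $T$ and existence of limit models*, Tbilisi Math. J. 7 (2014), no. 1, 99–128; arXiv:math/0609636. Numbering follows the version of June 2015.
8. S. Shelah, *No limit model in inaccessible*, arXiv:0705.4131.
9. S. Shelah, *Dependent theories and the generic pair conjecture*, arXiv:math/0702292.
10. S. Shelah, *Dependent dreams: recounting types*, arXiv:1202.5795.
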